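\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\den}{den}

\begin{document}

\title{On relatively prime amicable tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive integers $M_1,\ldots,M_k$ form an \textit{amicable $k$-tuple}
when each of them has $M_1+\cdots+M_k$ as the sum of its divisors.
Gmelin conjectured in 1917 that the members of an amicable pair always have a common factor,
and Suzuki suggested that this persists for every $k$.
We disprove the latter statement for all $k\ge6$:
there are infinitely many amicable $k$-tuples whose members are squarefree and pairwise coprime.
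We obtain the same result for all $k\ge3$ from an estimate for smooth values of $p+1$,
which Li and Zhuang have derived from a recent preprint of OpenAI.
Granting that estimate, $k=2$ is the only length for which Gmelin's conjecture can hold.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\ge2$ and let $\sigma(n)$ be the sum of the divisors of $n$.
Following Dickson~\cite{Dickson}, we call a solution of
\[
\sigma(M_1)=\cdots=\sigma(M_k)=M_1+\cdots+M_k
\]
in positive integers an \textit{amicable $k$-tuple}.
The case $k=2$ contains the classical amicable pairs, such as $(220,284)$.

In every known amicable pair the two members have a common factor,
and Gmelin~\cite{Gmelin} conjectured that this is always so.
Artjuhov~\cite{Artjuhov} and Borho~\cite{Borho} showed that only finitely many counterexamples
can have a given number $K$ of prime factors, and Pollack~\cite{Pollack} bounded their size.
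Suzuki~\cite{Suzuki} sharpened the bound to
\[
M_1\cdots M_k<\frac{\pi^2}{6}\,2^{4^K-2\cdot2^K}
\]
and proved it for all amicable tuples whose members are coprime to one another and to their sum.
He also observed that the known longer tuples have large common factors,
and suggested that no amicable tuple of any length has greatest common divisor $1$.

In this paper, we show that even pairwise coprime amicable tuples exist in abundance.
The range of $k$ which we can reach depends on the following notion.

\begin{definition}
A real number $\alpha>0$ is \textit{admissible} if there are $x^{1-o(1)}$ primes $p\le x$
for which $p+1$ has no prime factor above $x^{\alpha}$, as $x\to\infty$.
\end{definition}

\begin{theorem}
\label{Thm:main}
Let $k\ge3$. Put $\rho=k-1$ if $k\ge4$ and $\rho=2.02$ if $k=3$.
Suppose that $\alpha$ is admissible and that
\begin{equation}
\label{EQ:theta}
\frac12+\frac1\rho<\theta<1-\alpha.
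\end{equation}
Then for infinitely many $N$ there are at least $N^{k\theta-1}$ amicable $k$-tuples
with sum $N$ whose members are squarefree and pairwise coprime.
\end{theorem}

Lichtman~\cite[Theorem 1.1]{Lichtman} proved that every $\alpha>15/(32\sqrt e)=0.2843\ldots$ is admissible.
For $k\ge6$ we may therefore take $\theta=0.71$, which gives an unconditional result.

\begin{theorem}
\label{Thm:six}
For every $k\ge6$, there are infinitely many amicable $k$-tuples
whose members are squarefree and pairwise coprime.
\end{theorem}

A recent preprint of OpenAI~\cite[Theorem 1.2]{OpenAI} reaches every $\alpha>0$ for $p-1$.
Li and Zhuang~\cite[Theorem 1.4]{LZ} show that its argument, if correct, also applies to $p+1$,
so that every $\alpha>0$ is admissible.
We keep this statement as a hypothesis.

\begin{theorem}
\label{Thm:three}
Assume that every $\alpha>0$ is admissible. Let $k\ge3$ and $\varepsilon>0$.
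Then for infinitely many $N$ there are at least $N^{k-1-\varepsilon}$ amicable $k$-tuples
with sum $N$ whose members are squarefree and pairwise coprime.
In particular, there are infinitely many pairwise coprime amicable triples.
\end{theorem}
\noindent
This follows by taking $\theta$ close to $1$.
The exponent $k-1$ is best possible, since at most $N^{k-1}$ tuples have sum $N$.

Our starting point is the method of Erd\H{o}s~\cite{Erdos} for producing large fibers of $\sigma$.
It underlies his heuristic for amicable pairs (see \cite{Pollack2}),
and Pollack and Pomerance~\cite{PP} used it to find many coprime pairs with equal divisor sums.
We apply the circle method to such fibers.
As with smooth numbers (see Harper~\cite{Harper}),
the minor arcs can be treated because the elements factor at every scale.

Coprimality causes two difficulties.
First, the ratios $\sigma(M_i)/M_i$ have harmonic mean $k$, so the members need many small prime factors,
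and these cannot be shared.
The resulting divisor sums must be made equal by further disjoint sets of primes,
and the members must end up in compatible residue classes.
Here one meets the parity problem of sieve theory.
In the spirit of Elliott's work on the group generated by shifted primes~\cite{Elliott},
we show that the only possible obstruction is one Dirichlet character of order at most $3$.
We then list explicit integers which overcome every such character.

Second, we do not know how the fibers behave on the major arcs.
We regard their limiting distribution as an unknown measure and move it, by further multipliers,
until the main term is positive.
Each multiplier introduces new local conditions at its own prime factors.
We control these by an inequality of Loomis--Whitney type.

The method does not reach $k=2$, so Gmelin's original conjecture remains open.
We do not prove that our tuples are coprime to their sum, and the proof gives no numerical example.

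\section{Notation}
We fix $k,\rho,\alpha,\theta$ as in Theorem~\ref{Thm:main}.
Implied constants may depend on them and on $\varepsilon$, which denotes an arbitrarily small positive number.
The letters $p$ and $\ell$ denote primes, $\omega(n)$ and $\tau(n)$ count the prime factors and the divisors of $n$,
and $e(x)=e^{2\pi ix}$. We use $\Prob$ and $\E$ for probability and expectation. We put
\[
\Zh=\prod_\ell\Z_\ell,\quad U=\Zh^\times,\quad U(Q)=\{n\in U\mid n\equiv1\bmod Q\}.
\]
For $r\in\Q/\Z$, we write $\den(r)$ for its reduced denominator.
The product $mr\in\Q/\Z$ is defined for all $m\in\Zh$.
Tuples are multiplied coordinatewise.

A set $\cP$ of primes is \textit{thin} if it has $O(x^{1-c})$ elements up to $x$ for some $c>0$.
An integer or a tuple \textit{avoids} $\cP$ if it has no prime factor in $\cP$.
A tuple $(v_i)_{i=1}^k$ of positive integers is \textit{balanced} if
$v_1\cdots v_k$ is squarefree and $\sigma(v_1)=\cdots=\sigma(v_k)$.

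We need two lemmas on prime values of linear polynomials.
The first is the quantitative Maynard--Tao theorem~\cite[Theorem 3.1]{Maynard},
followed by the pigeonhole principle.

\begin{lemma}
\label{Lem:Maynard}
There is an integer $C=C(k)$ with the following property.
Consider $C$ distinct linear polynomials in $\Z[n]$ with positive leading coefficients,
whose product has no fixed prime divisor.
For each large $x$, some $k+1$ of them are simultaneously prime
for at least $x/(\log x)^{C+1}$ integers $n\in(x,2x]$.
\end{lemma}

In the second lemma, it is essential that the constant be strictly less than $4$.
The proof is a simple case of the weighted sieve of Chen~\cite{Chen}.

\begin{lemma}
\label{Lem:sieve}
There is an absolute constant $c_0<4$ such that, for large $T$ and distinct even positive integers $a,b\le(\log T)^3$,
\[
\#\{T<t\le2T\mid at-1,\ bt-1\text{ are prime}\}\le c_0\,\mathfrak S(a,b)\frac{T}{(\log T)^2}.
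\]
Here $\mathfrak S(a,b)=\prod_p(1-n_p/p)(1-1/p)^{-2}$,
and $n_p$ is the number of roots of $(at-1)(bt-1)$ modulo $p$.
\end{lemma}
\begin{proof}
We sift $\mathcal A=\{bt-1\mid T<t\le2T,\ at-1\text{ is prime}\}$.
Let $S(\mathcal A_d,z)$ count the multiples of $d$ in $\mathcal A$ with no prime factor below $z$.
The density $g(p)$ of the multiples of $p$ is $0$ if $p\mid b(a-b)$,
is $1/p$ if $p\mid a$ and $p\nmid b$, and is $1/(p-1)$ otherwise.
By the Bombieri--Vinogradov theorem, $\mathcal A$ has level of distribution $D=T^{1/2}(\log T)^{-B}$
for an absolute constant $B$. For $z\ge T^{1/10}$, we have uniformly
\[
|\mathcal A|\prod_{p<z}(1-g(p))\sim\mathfrak S(a,b)\frac{T}{\log T}\cdot\frac{e^{-\gamma}}{\log z}.
\]

Put $\Lambda=4\mathfrak S(a,b)T/(\log T)^2$.
Fix $0<\delta\le1/10$ and let $s=3+\delta$, $z=D^{1/s}$ and $I=[z,D^{1-2/s}]$.
The upper and lower bounds of the linear sieve~\cite[Chapter 12]{FI} give
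\begin{align*}
S(\mathcal A,z)&\le\Lambda\left(1+\int_2^{s-1}\frac{\log(y-1)}{y}\,dy+o(1)\right),\\
\sum_{p\in I}S(\mathcal A_p,z)&\ge\Lambda\left(\int_{1/s}^{1-2/s}\frac{\log(s(1-y)-1)}{y(1-y)}\,dy+o(1)\right).
\end{align*}
The two integrals are $\delta^2/4+O(\delta^3)$ and $3\delta^2/4+O(\delta^3)$, respectively.

A product $d$ of three distinct primes of $I$ is at most $T^{3/5}$,
and $d\mid bt-1$ confines $t$ to one class modulo $d$.
Sifting $(at-1)(bt-1)$ on this class by the primes below $T^{1/10}$, we get $S(\mathcal A_d,z)\ll\Lambda/d$.
Since $\sum_{p\in I}1/p\le\delta+o(1)$, the sum over all such $d$ is $O(\delta^3\Lambda)$ for large $T$,
with an absolute implied constant.

Give the weight $1-j/2+\binom j3\ge0$ to each element counted by $S(\mathcal A,z)$
which has $j$ distinct prime factors in $I$. The primes in $\mathcal A$ have weight $1$, so their number is at most
\[
\Lambda\left(1+\frac{\delta^2}{4}-\frac{3\delta^2}{8}+O(\delta^3)+o(1)\right).
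\]
The lemma follows on taking $\delta$ small.
\end{proof}

\section{Lemmas on balanced tuples}

We first construct the multipliers which will be used in Section~\ref{Section:induction}.

\begin{definition}
A vector $\eta\in U^k$ is \textit{attainable} if, for every $Q\ge1$ and every thin set $\cP$,
there are arbitrarily large $x$ for which one can find at least $x^{1/2}$ balanced tuples $v$ such that
\[
v_i\equiv\eta_i\bmod Q,\quad Q\mid\sigma(v_i),\quad v_i\le x^{k+2}\quad(1\le i\le k),
\]
all their prime factors exceed $x$ and lie outside $\cP$, and no prime occurs in two of the tuples.
\end{definition}

\begin{lemma}
\label{Lem:attainable}
There is an even integer $Q_0=Q_0(k)$ such that every element of $U(Q_0)^k$
is a limit of non-empty products of attainable vectors.
\end{lemma}
\begin{proof}
By Ramsey's theorem, there is $C'$ such that every two-coloring of the $(k+1)$-subsets of $\{1,\ldots,C'\}$
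has a monochromatic set of size $C$.
We claim that any list $\eta_1,\ldots,\eta_{C'}\in U$ has $k+1$ entries
such that any $k$ of them, in any order, form an attainable vector.

Given $Q$, choose distinct positive integers $y_i\equiv1+(-1)^k\eta_i\bmod Q$.
For $a\in\{0,1\}$, the product of the polynomials $y_i(Qn+a)-1$ has no fixed prime divisor.
Call a $(k+1)$-set of indices \textit{$a$-rich} if its polynomials are simultaneously prime
for at least $x/(\log x)^{C+1}$ integers $n\in(x,2x]$.
For large $x$, Lemma~\ref{Lem:Maynard} shows that any $C$ indices contain a $0$-rich set and a $1$-rich set.
Hence there are $C$ indices all of whose $(k+1)$-subsets are $1$-rich,
and one of these subsets is also $0$-rich.

Relabel its integers as $y_0,\ldots,y_k$.
Take $t_0\equiv1$ and $t_1,\ldots,t_k\equiv0\bmod Q$ from the corresponding values of $Qn+a$, and put
\[
v_i=\prod_{j=0}^{k}(y_{i+j}t_j-1)\quad(0\le i\le k),
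\]
with subscripts modulo $k+1$.
If the $(k+1)^2$ primes are distinct, then the $v_i$ are squarefree and pairwise coprime, and
\[
\sigma(v_i)=y_0\cdots y_k\,t_0\cdots t_k\equiv0,\quad v_i\equiv\eta_i\pmod Q,\quad v_i\ll_Q x^{k+1}.
\]
Only $O(x^{1-c})$ values of $t$ produce a prime of a given thin set,
and each $t$ shares a prime with $O(1)$ others.
So we can greedily make $x^{1/2}$ choices using disjoint sets of primes.
Finally, there are finitely many sets of indices.
One of them therefore occurs for arbitrarily large $x$ for each of infinitely many factorials $Q$.
This proves the claim.

The closure $\mathcal H$ of the set of non-empty products of attainable vectors
is a closed subsemigroup of a compact group, hence a group.
By the claim, any list of $C'$ elements of $U$ has two entries whose quotient lies in the closed subgroup
$H=\{\eta\mid(\eta,1,\ldots,1)\in\mathcal H\}$.
Thus $H$ has finite index and is open. By symmetry, $H^k\subset\mathcal H$.
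\end{proof}

We fix $Q_0$ from now on. In the rest of this section, $\cP$ is a fixed thin set. Let
\[
G=\Q_{>0}^\times\times(\Z/Q_0\Z)^\times,\quad\Phi(v)=(\sigma(v),v\bmod Q_0)\quad\text{for }(v,Q_0)=1,
\]
and identify $y\in\Q_{>0}^\times$ with $(y,1)\in G$.
We call $\gamma\in G$ \textit{$\varepsilon$-realizable} if there are $v_1,\ldots,v_k$
whose product is squarefree, is coprime to $Q_0$ and avoids $\cP$, and which satisfy
\[
\Phi(v_1)=\gamma\Phi(v_2),\quad\Phi(v_2)=\cdots=\Phi(v_k),\quad\sigma(v_i)<(1+\varepsilon)v_i\ \ \text{for all $i$}.
\]
Let $\Gamma$ be the set of those $\gamma$ which are $\varepsilon$-realizable for every $\varepsilon>0$.

\begin{lemma}
\label{Lem:index}
The set $\Gamma$ is a subgroup of $G$ of index at most $3$.
It contains $\Phi(p)$ for all but finitely many primes $p\notin\cP$.
\end{lemma}
\begin{proof}
The prime factors of an $\varepsilon$-realization exceed $1/\varepsilon$.
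So we may multiply a realization by another one with much smaller $\varepsilon$. This shows that
\begin{equation}
\label{EQ:coset}
\text{if $\gamma$ is $\varepsilon$-realizable, then so is every element of $\gamma\Gamma$.}
\end{equation}
For $\gamma\in\Gamma$, multiplying $k-1$ realizations with their distinguished entries in the positions $2,\ldots,k$
realizes $\gamma^{-1}$. Since $1\in\Gamma$, it follows that $\Gamma$ is a group.

We next make an observation. Fix $A$ and $\varepsilon$, and let $T$ be large.
Suppose that $y_0,\ldots,y_k\le(\log T)^3$ are distinct positive multiples of $Q_0$
and that all $y_it-1$ are prime for at least $T/(\log T)^A$ integers $t\in(T,2T]$.
Then $y_0/y_1$ is $\varepsilon$-realizable.
Indeed, choose $t_1,\ldots,t_k$ so that the primes $y_it_j-1$ are distinct and lie outside $\cP$.
Form $v_i=\prod_{j=1}^k(y_{i+j}t_j-1)$, with subscripts reduced modulo $k$ into $\{1,\ldots,k\}$,
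and replace the factor $y_1t_k-1$ of $v_1$ by $y_0t_k-1$.

Let $\Gamma_0=\Gamma\cap\Q_{>0}^\times$.
Any $C$ distinct positive rationals can be scaled to multiples of $Q_0$.
By Lemma~\ref{Lem:Maynard} and the observation, two of them have their quotient in $\Gamma_0$.
Hence $\Gamma_0$ has index less than $C$ in $\Q_{>0}^\times$, and $\Gamma$ has finite index in $G$.
By \eqref{EQ:coset} and the tuples $(p,1,\ldots,1)$,
a coset containing $\Phi(p)$ for infinitely many $p\notin\cP$ must be $\Gamma$.
This proves the second assertion.
Every reduced class modulo $Q_0$ contains infinitely many primes outside $\cP$, so $G=\Q_{>0}^\times\Gamma$.
It remains to show that $\Gamma_0$ has index at most $3$.

Suppose that the positive integers $a_1,\ldots,a_4$ lie in distinct cosets of $\Gamma_0$.
Let $w>Q_0a_1\cdots a_4$ be a large constant and put $W=Q_0\prod_{p\le w}p$.
For large $T$, let $Y=\lfloor(\log T)^2\rfloor$,
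and choose $\mathcal L\subset\{1,\ldots,Y\}$ inside one coset with $|\mathcal L|\ge Y/C$.
For $T<t\le2T$, put
\[
R_i(t)=\#\{l\in\mathcal L\mid Wa_ilt-1\text{ is prime}\},\quad
\lambda=\frac{W}{\varphi(W)}\frac{|\mathcal L|}{\log T}\gg\log T.
\]
The Siegel--Walfisz theorem gives
\[
(1-o(1))\lambda T\le\sum_tR_i(t)=o(\lambda^2T).
\]
For $l\ne l'$, we have
\[
\mathfrak S(Wa_il,Wa_il')\le\left(\frac{W}{\varphi(W)}\right)^2
\prod_{\substack{p\mid ll'(l-l')\\p>w}}\left(1+\frac3p\right).
\]
The last product is at least $1$, and its mean over all $l\neq l'$ up to $Y$ is $1+O(1/w)$.
So its mean over $l\ne l'$ in $\mathcal L$ is also $1+O(1/w)$.
For large $w$, Lemma~\ref{Lem:sieve} now gives
\[
\sum_tR_i(t)^2\le c_1\lambda^2T
\]
with a constant $c_1<4$.

Let $\mathcal E$ be the set of $t$ with $R_i(t)\ge k$ and $R_j(t)\ge1$ for some $i\ne j$.
We claim that $|\mathcal E|>T/\log T$. Suppose not, and put $R=R_1+\cdots+R_4$.
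By Cauchy's inequality, $\mathcal E$ contributes $o(\lambda T)$ to $\sum_tR(t)$.
The same is true of the $t$ with $R(t)<4k$.
For every other $t$, only one $R_i(t)$ is non-zero. Hence
\[
\bigl((4-o(1))\lambda T\bigr)^2\le(T+1)\sum_{i=1}^4\sum_tR_i(t)^2\le(4c_1+o(1))\lambda^2T^2,
\]
which is impossible.

By the pigeonhole principle, the observation therefore applies to some
$y_0\in Wa_j\mathcal L$ and $y_1,\ldots,y_k\in Wa_i\mathcal L$ with $i\ne j$.
By \eqref{EQ:coset}, $a_j/a_i$ is $\varepsilon$-realizable.
One pair $(i,j)$ occurs for arbitrarily small $\varepsilon$, so $a_j/a_i\in\Gamma_0$.
This contradiction completes the proof.
\end{proof}

We do not need to decide whether $\Gamma=G$, because of the next lemma.

\begin{lemma}
\label{Lem:local}
Let $h\in\{2,3\}$ and let $\chi$ be a continuous character of $U$ with $\chi^h=1$.
There are positive integers $g_1,\ldots,g_k$ and elements $n_1,\ldots,n_k\in\ker\chi$ with
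\begin{equation}
\label{EQ:local}
g_1n_1+\cdots+g_kn_k=0,
\end{equation}
such that $g_1\cdots g_k$ is squarefree with all prime factors below $500$,
and each $\sigma(g_i)$ is an $h$-th power less than $2g_i$.
\end{lemma}
\begin{proof}
Every element of $2\Z_\ell$ is a sum of two units.
So if the $g_i$ are pairwise coprime and have even sum,
then \eqref{EQ:local} is soluble in units of $\Z_\ell$ for every $\ell$.
All choices below have these two properties. Any $g_i$ not mentioned is $1$.

Let $h=3$. It suffices to make each $n_i$ a cube.
Pairs $1,-1$ cancel, so we are done if $k$ is even, and we may assume $k=3$ if $k$ is odd.
Take $g_1=110$, for which $\sigma(g_1)=6^3$. We must solve
\[
110x^3+y^3+z^3=0
\]
in units of each $\Z_\ell$. If $\ell\equiv2\bmod3$, every unit is a cube.
The triples $(1,-1,-1)$, $(1,1,1)$, $(1,2,-1)$ are solutions modulo $27$, $7$, $13$, respectively,
and they lift by Hensel's lemma.
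For $\ell\ge19$, the smooth cubic curve has at least $\ell+1-2\sqrt\ell>9$ points modulo $\ell$.
One of them has $xyz\ne0$ and lifts.

Let $h=2$, and suppose that a prime $\ell_0\ge7$ divides the conductor of $\chi$.
If $k$ is odd, choose $g_1\in\{22,94\}$ coprime to $\ell_0$; here $\sigma(22)=6^2$ and $\sigma(94)=12^2$.
Take any solution in units at each $\ell\ne\ell_0$.
It suffices to show that at $\ell_0$ the Legendre symbols of the $n_i$ can be prescribed.
Equivalently, we must solve $\sum c_ix_i^2=0$ with all $x_i\in\mathbb F_{\ell_0}^\times$,
for any given $c_i\in\mathbb F_{\ell_0}^\times$.
For $k=3$, the conic has $\ell_0+1\ge8$ points, of which at most $6$ have a zero coordinate.
For $k>3$, one of $c_{k-1}+c_k$ and $c_{k-1}+4c_k$ is non-zero, and we use induction.

In the remaining case, $h=2$ and the conductor divides $120$. Consider
\begin{align*}
\mathcal G_1&=\{1,\ 7\cdot31,\ 31\cdot71,\ 7\cdot17,\ 23\cdot53\},\\
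\mathcal G_2&=\{1,\ 97\cdot241,\ 241\cdot449,\ 97\cdot127,\ 149\cdot383\}.
\end{align*}
The divisor sums are the squares of $1,16,48,12,36$ and of $1,154,330,112,240$.
The residues modulo $120$ are $1,97,41,119,19$ and $1,97,89,79,67$.
Reducing modulo $8$, $3$ and $5$ shows that each list generates $(\Z/120\Z)^\times$ modulo squares.
Thus $\chi$, viewed as a character modulo $120$, takes all its values on each $\mathcal G_i$.

Put $g_3=22$ if $k$ is odd. In $\Z_2\times\Z_3\times\Z_5$, let $n_i=1$ for $i\ge3$,
and write the even number $-(g_3+\cdots+g_k)$ as a sum $z_1+z_2$ of units.
For $i=1,2$, choose $g_i\in\mathcal G_i$ with $\chi(g_i)=\chi(z_i)$ and put $n_i=z_i/g_i$.
At all other primes, take any solution in units.
\end{proof}

\begin{lemma}
\label{Lem:start}
Suppose that all primes of $\cP$ exceed $500$. For $0<t<1/2$ and $\varepsilon>0$,
there is a balanced tuple $u$ avoiding $\cP$ such that
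\[
u_1+\cdots+u_k\equiv0\bmod Q_0,\quad|u_i/\sigma(u_i)-t|<\varepsilon\ \ \text{for all $i$}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:index}, $G/\Gamma$ embeds in the $h$-th roots of unity for some $h\in\{2,3\}$.
Apply Lemma~\ref{Lem:local} to the character $n\mapsto(1,n\bmod Q_0)\Gamma$.
Then $(\sigma(g_i)^{-1},n_i)\in\Gamma$ and $g_i/\sigma(g_i)>t$.

The primes $p>500Q_0$ outside $\cP$ with $\Phi(p)\in\Gamma$ have divergent reciprocal sum.
So we can form from them pairwise coprime squarefree $A_1,\ldots,A_k$
with each $g_iA_i/\sigma(g_iA_i)$ within $\varepsilon/2$ of $t$.
Now multiply realizations of the elements $(\sigma(g_i)^{-1},n_i)\Phi(A_i)^{-1}\in\Gamma$,
placing the distinguished entry of the $i$-th one in position $i$.
We obtain $v_1,\ldots,v_k$, composed of new primes outside $\cP$
and with $\sigma(v_i)/v_i$ as close to $1$ as we wish, such that
\[
\Phi(A_iv_i)=(w/\sigma(g_i),\,cn_i)
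\]
for some $(w,c)\in G$ independent of $i$. The tuple $u_i=g_iA_iv_i$ has the required properties.
\end{proof}

\section{Large fibers \`a la Erd\H{o}s}

The main part of each member will be a product of random blocks.
In the proof below, the removal of a popular divisor is a device
from the theory of sunflowers (see~\cite{ALWZ}).

\begin{lemma}
\label{Lem:blocks}
There are a thin set $\cP$ of primes above $500$ with $\sum_{p\in\cP}1/p\le1/10$,
integers $s_1,s_2,\ldots\ge2$,
and independent random squarefree integers $b_{ij}$ $(1\le i\le k,\ j\ge1)$
with the following properties, where $S_n=s_1\cdots s_n$ and $S_0=1$.
\begin{enumerate}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}
\item The $b_{ij}$ take their prime factors from fixed disjoint subsets of $\cP$.
We have $\sigma(b_{ij})=s_j$, and $b_{ij}$ lies in a reduced class modulo $Q_0$ depending only on $j$.
\item $S_{n+1}\ll S_n^{1+\varepsilon}$.
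\item $\Prob(b_{ij}=b)\le s_j^{-\theta}$ for all $b$.
\item $\sum_{d\ge1}d^{2\theta-1}\Prob(d\mid b_{i1}\cdots b_{iJ})^2\ll1$ uniformly in $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the blocks for all large $j$ and renumber them afterwards.
Let $\delta=(1-\alpha-\theta)/6$ and $x=j^{1/\delta}$.
Choose a set $P_j$ of $\lfloor x^{1-3\delta}\rfloor$ primes in $(x^{1-\delta},x]$,
all in one class modulo $Q_0$ and not used before, such that $p+1$ has no prime factor above $x^\alpha$.
This is possible since $\alpha$ is admissible and at most $x^{1-2\delta}$ primes have been used.
The union $\cP$ of these sets has at most $X^{1-\delta}$ elements up to $X$, and
$\sum_{p\in P_j}1/p\le j^{-2}$.

Let $L=\lfloor x^\alpha\rfloor$.
There are at least $(|P_j|/L)^L$ products of $L$ distinct primes of $P_j$.
On them, $\sigma$ takes at most $(2L\log x)^{\pi(L)}=e^{O(L)}$ values.
So $\sigma$ is constant on a set $\mathcal B_0$ of at least $x^{(\theta+2\delta)L}$ such products.
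Choose $d_0$ to maximize $d^{\theta+\delta}\#\{b\in\mathcal B_0:d\mid b\}$ over $d\ge1$,
and let $\mathcal B=\{b/d_0:b\in\mathcal B_0,\ d_0\mid b\}$. By maximality,
\begin{equation}
\label{EQ:spread}
|\mathcal B|\ge x^{\delta L},\quad\#\{b\in\mathcal B:d\mid b\}\le d^{-\theta-\delta}|\mathcal B|\ \ \text{for all $d$}.
\end{equation}
The elements of $\mathcal B$ have the same residue modulo $Q_0$ and the same divisor sum $s_j$.
Since $x^{\delta L}\le s_j\le(x+1)^L$, we have $\log s_j\asymp j^{\alpha/\delta}\log j$. This gives (ii).

Color the primes of $P_j$ independently and uniformly with $k$ colors.
Let $\mathcal B_i$ consist of those $b\in\mathcal B$ whose prime factors all have color $i$, and put
\[
Z_i(d)=\frac1{|\mathcal B|}\sum_{b\in\mathcal B_i,\ d\mid b}k^{\omega(b)}.
\]
Then $\E Z_i(1)=1$ and
\[
\E Z_i(d)^2=\frac1{|\mathcal B|^2}\sum_{\substack{b,b'\in\mathcal B\\d\mid(b,b')}}k^{\omega((b,b'))}.
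\]
Group the terms by $g=(b,b')$ and use \eqref{EQ:spread}.
Both the variance of $Z_i(1)$ and the expectation of $\sum_{d>1}d^{2\theta-1}Z_i(d)^2$ are then at most
\[
\sum_{g>1}(2k)^{\omega(g)}g^{2\theta-1}g^{-2\theta}
=\prod_{p\in P_j}\left(1+\frac{2k}{p}\right)-1\ll j^{-2},
\]
where $g$ runs over squarefree products of primes of $P_j$.
We can therefore fix a coloring such that, for all $i$,
\[
Z_i(1)\ge\frac12,\quad\sum_{d>1}d^{2\theta-1}Z_i(d)^2\ll j^{-2}.
\]

Let $b_{ij}$ take the value $b\in\mathcal B_i$ with probability $k^{\omega(b)}/(|\mathcal B|Z_i(1))$.
Then (i) holds.
By \eqref{EQ:spread} with $d=b$, this probability is at most $2k^{\omega(b)}b^{-\theta-\delta}$.
This is at most $s_j^{-\theta}$, because $b\ge s_j/2$ and the prime factors of $b$ are large.
Finally, the sum in (iv) factors as a product over $j$ of terms $1+O(j^{-2})$.
\end{proof}

\section{Lemmas on exponential sums}

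From now on, $\cP$ is the set in Lemma~\ref{Lem:blocks}. For large $J$, put
\[
S=S_J,\quad m_i=b_{i1}\cdots b_{iJ},\quad f_i(\beta)=\E\,e(\beta m_i).
\]
Thus $(m_i)$ is balanced and $\sigma(m_i)=S$.
Every divisor $v$ of $m_i$ satisfies $0.9\le v/\sigma(v)\le1$.
For $r\in\Q/\Z$ and $\xi\in\R$, let
\[
H(r,\xi)=\den(r)(1+|\xi|).
\]

\begin{lemma}
\label{Lem:exponential}
For $1\le R\le2\sqrt S$, we have
\begin{gather}
\label{EQ:pointwise}
f_i(r+\xi/S)\ll R^{1/2-\theta+\varepsilon}\quad\text{if }H(r,\xi)=R,\\
\label{EQ:mean}
\sum_r\int_{H(r,\xi)\le R}|f_i(r+\xi/S)|^2\,d\xi\ll R^{2-2\theta+\varepsilon}.
\end{gather}
\end{lemma}
\begin{proof}
We drop the index $i$ and write $\phi_n(\beta)=\E\,e(\beta b_1\cdots b_n)$.
Let $\beta=a/q+\xi/S$ with $(a,q)=1$ and $q\le R$.
Let $n$ be the largest index in $[0,J]$ such that
\[
S_n\cdot(q,b_{n+1}\cdots b_J)^2\le R^2,
\]
and put $v=b_{n+1}\cdots b_J$ and $d=(q,v)$.
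By maximality and (ii) of Lemma~\ref{Lem:blocks}, or by $R\le2\sqrt S$ if $n=J$,
\begin{equation}
\label{EQ:stop}
(R/d)^{2-\varepsilon}\ll S_n\le(R/d)^2.
\end{equation}
The event that $n$ takes a given value depends only on the later blocks. Hence
\begin{equation}
\label{EQ:condition}
f(\beta)=\E\,\phi_n(v\beta),\quad v\beta=\frac{a'}{q'}+\frac{\xi'}{S_n},
\end{equation}
where $a'=av/d$ is coprime to $q'=q/d$, and $\xi'=\xi v/\sigma(v)$.

We first prove \eqref{EQ:pointwise}. Put $Z=S_n$ and $\lambda=q'(1+|\xi'|)$.
Then $R/(2d)\le\lambda\le R/d$, so $\sqrt Z/2\le\lambda\ll Z^{1/2+\varepsilon}$.
By Dirichlet's theorem, there is a reduced fraction $a''/q''$ with
$q''\le8\lambda$ and $|q''v\beta-a''|\le1/(8\lambda)$.
If it equals $a'/q'$, then $q'|\xi'|\le Z/(8\lambda)\le\lambda/2$, so $q''\ge\lambda/2$.
Otherwise,
\[
1\le|a''q'-a'q''|\le1/8+q''\lambda/Z.
\]
In both cases $Z/(8\lambda)\le q''\le8\lambda$.

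By (ii), we can split the first $n$ blocks into two groups,
with divisor sums $X,Y\ll Z^{1/2+\varepsilon}$ and $XY=Z$.
By (iii), the distributions of the two products have $\ell^2$-norms at most $X^{-\theta/2}$ and $Y^{-\theta/2}$.
Vinogradov's bilinear estimate gives
\[
\phi_n(v\beta)\ll Z^{-\theta/2}\left(\frac Z{q''}+X+Y+q''\right)^{1/2}(\log2q'')^{1/2}
\ll(R/d)^{1/2-\theta}R^\varepsilon.
\]
By (iv), we have $\E\,d^{\theta-1/2}\le\sum_{g\mid q}g^{\theta-1/2}\Prob(g\mid m)\ll\tau(q)$,
and \eqref{EQ:pointwise} follows.

For \eqref{EQ:mean}, we split \eqref{EQ:condition} according to the value $g$ of $d$.
By Cauchy's inequality,
\[
|f(\beta)|^2\le\tau(q)\sum_{g\mid q}\Prob(g\mid m)\,\E\bigl(\mathbf 1_{d=g}|\phi_n(v\beta)|^2\bigr).
\]
The map $a\mapsto a'\bmod q'$ is at most $g$-to-one. So the left-hand side of \eqref{EQ:mean} is
\[
\ll R^\varepsilon\sum_{g\le R}g\,\Prob(g\mid m)^2\sum_n\sum_{q'\le R/g}\
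\sum_{\substack{a'\bmod q'\\(a',q')=1}}\int_{|\xi'|\le R/(gq')}
\left|\phi_n\left(\frac{a'}{q'}+\frac{\xi'}{S_n}\right)\right|^2d\xi',
\]
where $n$ runs over the $O(\log2R)$ indices satisfying \eqref{EQ:stop} with $d=g$.
Fractions with $K\le q'<2K$ are at least $(2K)^{-2}$ apart.
Hence a point of $\R/\Z$ is covered $\ll\log2R+(R/g)^2/S_n\ll R^\varepsilon$ times by the arcs above.
For each $n$, the inner sums and the integral are therefore
\[
\ll R^\varepsilon S_n\int_0^1|\phi_n(\beta)|^2\,d\beta\le R^\varepsilon S_n^{1-\theta}\le R^\varepsilon(R/g)^{2-2\theta}.
\]
Summing over $g$ by (iv) completes the proof.
\end{proof}

By \eqref{EQ:theta}, we can fix $0<c<\rho(\theta-1/2)-1$. Lemma~\ref{Lem:exponential} then gives
\begin{equation}
\label{EQ:moment}
\sum_r\int_{R/2<H(r,\xi)\le R}|f_i(r+\xi/S)|^\rho\,d\xi\ll R^{-c}\quad(1\le R\le2\sqrt S).
\end{equation}
By compactness, we may restrict $J$ to a sequence along which $S$ tends to some $S_\infty\in\Zh$,
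and the law of each $(m_i,m_i/S)$ tends weakly to a probability measure $\nu_i$ on $\Zh\times[0.9,1]$. Then
\[
f_i(r+\xi/S)\longrightarrow F_i(r,\xi):=\int e(mr+\xi y)\,d\nu_i(m,y).
\]
Write $\|F\|^\rho=\sum_r\int_\R|F(r,\xi)|^\rho\,d\xi$. Passing to the limit in \eqref{EQ:moment}, we find
\begin{equation}
\label{EQ:weighted}
\sum_r\den(r)^{c/2}\int_\R|F_i(r,\xi)|^\rho\,d\xi<\infty.
\end{equation}
In particular, $\|F_i\|<\infty$ and each $F_i(r,\cdot)$ lies in $L^k(\R)$.

In the next lemma, we put $\kappa=1-(k-1)/\rho$.
Thus $\kappa=0$ if $k\ge4$, and $\kappa=1/101$ if $k=3$.

\begin{lemma}
\label{Lem:LW}
Let $u_1,\ldots,u_k$ be pairwise coprime positive integers, $n\in U^k$ and $x_1,\ldots,x_k\ge x_0>0$.
Let $E$ be either $\Q/\Z$ or the set of $r$ whose denominator is divisible
by at least one member of a given set of prime powers. Then
\[
\sum_{r\in E}\int_\R\prod_{i=1}^k|F_i(u_in_ir,x_i\xi)|\,d\xi
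\ll_{x_0}(u_1\cdots u_k)^\kappa\max_i\|\mathbf 1_EF_i\|.
\]
\end{lemma}
\begin{proof}
If $r\in E$, then $u_in_ir\in E$ for some $i$, by coprimality.
It therefore suffices to prove
\[
\sum_{r}\int_\R\prod_{i=1}^k|K_i(u_in_ir,x_i\xi)|\,d\xi\ll_{x_0}\prod_{i=1}^ku_i^\kappa\|K_i\|
\]
whenever each $K_i$ is $F_i$ or $\mathbf 1_EF_i$.

Write $\Q/\Z=G_1\oplus\cdots\oplus G_k$, where for $j\ge2$ the group $G_j$ is the sum of the $\ell$-primary parts
with $\ell\mid u_j$, and $G_1$ is the sum of the remaining parts.
Multiplication by $u_in_i$ is bijective on $G_j$ for $j\ne i$.
On $G_i$, it is surjective and $u_i$-to-one.
For fixed $\xi$, apply H\"older's inequality successively on $G_1,\ldots,G_k$.
On $G_j$, use the exponent $1/\kappa\in[\rho,\infty]$ for the $j$-th factor and $\rho$ for the others.
Since an $\ell^{1/\kappa}$-norm is at most the $\ell^\rho$-norm, we obtain
\[
\sum_r\prod_{i=1}^k|K_i(u_in_ir,x_i\xi)|\le\prod_{i=1}^ku_i^\kappa N_i(x_i\xi),\quad
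N_i(\xi)=\Bigl(\sum_r|K_i(r,\xi)|^\rho\Bigr)^{1/\rho}.
\]

Let $\psi$ be a Schwartz function whose Fourier transform is $1$ on $[-1,1]$.
Then $K_i(r,\cdot)=K_i(r,\cdot)*\psi$, so $N_i\le N_i*|\psi|$ by Minkowski's inequality.
As $\rho\le k$, Young's inequality gives $\|N_i\|_{L^k}\ll\|N_i\|_{L^\rho}=\|K_i\|$.
H\"older's inequality in $\xi$ completes the proof.
\end{proof}

For a balanced tuple $u$ with $\sigma(u_i)=w$, and for $n\in U^k$ and $z\in\Zh$, we define
\begin{equation}
\label{EQ:D}
D(u,n,z)=\sum_{r\in\Q/\Z}e(-wzr)\int_\R\prod_{i=1}^kF_i\left(u_in_ir,\frac{u_i}{w}\xi\right)e(-\xi)\,d\xi.
\end{equation}
By Lemma~\ref{Lem:LW}, this converges absolutely.
Moreover, the part with $\den(r)\nmid Q$ tends to $0$ uniformly in $n$ as $Q$ runs through the factorials.
So $D(u,n,z)$ is continuous in $n$. It is real by the symmetry $(r,\xi)\mapsto(-r,-\xi)$.

\begin{lemma}
\label{Lem:count}
For a fixed balanced tuple $u$ with $\sigma(u_i)=w$, we have
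\[
wS\cdot\Prob(u_1m_1+\cdots+u_km_k=wS)\longrightarrow D(u,1,S_\infty).
\]
\end{lemma}
\begin{proof}
The probability equals $\int_0^1\prod_if_i(u_i\beta)\,e(-wS\beta)\,d\beta$.
Let $\mathfrak M(R)$ be the set of points $r+\xi/S$ with $H(r,\xi)\le R$.
By Dirichlet's theorem, $\mathfrak M(2\sqrt S)=\R/\Z$. Since $|f_i|\le1$, \eqref{EQ:moment} gives
\[
S\int_{\beta\notin\mathfrak M(R)}|f_i(\beta)|^k\,d\beta\ll R^{-c}.
\]
If $\beta\notin\mathfrak M(R)$, then $u_i\beta\notin\mathfrak M(R/u_i)$.
By H\"older's inequality, such $\beta$ contribute $O_u(R^{-c}/S)$ to the probability.
For fixed $R$ and large $S$, the arcs of $\mathfrak M(R)$ are disjoint.
On them we substitute $\beta=r+\xi/(wS)$ and let $J\to\infty$, using bounded convergence.
Then we let $R\to\infty$.
\end{proof}

\section{The induction lemma}
\label{Section:induction}

Only the value $n=1$ in \eqref{EQ:D} counts amicable tuples.
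The next lemma lets us absorb an attainable factor of $n$ into $u$.

\begin{lemma}
\label{Lem:induction}
Let $u$ be a balanced tuple avoiding $\cP$, let $\eta$ be attainable and let $\varepsilon>0$.
Then there is a balanced tuple $u'$ avoiding $\cP$ such that
\[
|D(u',n,z)-D(u,\eta n,0)|<\varepsilon\quad\text{for all $n\in U^k$ and $z\in\Zh$}.
\]
\end{lemma}
\begin{proof}
We first take a large factorial $Q$, and then a much larger $x$ as in the definition of attainability.
For each of the tuples $v$ supplied there, put
\[
V=v_1\cdots v_k,\quad E_v=\{r\mid(\den(r),V)>1\}.
\]
Different tuples have no prime in common, so each $r$ lies in at most $\omega(\den(r))$ of the sets $E_v$.
By \eqref{EQ:weighted}, we have $\sum_v\sum_i\|\mathbf 1_{E_v}F_i\|^\rho\ll1$.
We can thus fix $v$ with
\[
\max_i\|\mathbf 1_{E_v}F_i\|\ll x^{-1/(2\rho)}.
\]
Put $u'=uv$. For large $x$, this tuple is balanced and avoids $\cP$.
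Also $u_i'/\sigma(u_i')\to u_i/\sigma(u_i)$ as $x\to\infty$,
since $v_i$ has at most $k+2$ prime factors, all above $x$.
We split the sum over $r$ in $D(u',n,z)$ into three parts.

By Lemma~\ref{Lem:LW}, the terms with $r\in E_v$ contribute $O_u(V^\kappa x^{-1/(2\rho)})$.
This tends to $0$ as $x\to\infty$.
Indeed, $\kappa=0$ for $k\ge4$, while for $k=3$ we have $V\le x^{15}$ and $15/101<1/4.04$.

Next consider $r\notin E_v$ with $\den(r)\nmid Q$.
On such $r$, the integer $v_i$ acts as the element of $U$ which equals $v_i$ at the primes $\ell\nmid V$
and $1$ at the others.
So Lemma~\ref{Lem:LW} applies with the integers $u_i$, and these terms contribute
\[
\ll_u\max_i\|\mathbf 1_{\den(r)\nmid Q}F_i\|.
\]
This is as small as we wish for large $Q$, independently of $x$.
The same bound holds for the terms of $D(u,\eta n,0)$ with $\den(r)\nmid Q$.

Finally, suppose that $\den(r)\mid Q$. Then $r\notin E_v$, $v_ir=\eta_ir$ and $\sigma(u_i')r=0$.
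Dilation is continuous on $L^k(\R)$,
so these terms tend to the corresponding terms of $D(u,\eta n,0)$ as $x\to\infty$.
They do not depend on $z$ and depend on $n$ only modulo $Q$, so the convergence is uniform.
\end{proof}

\section{Completion of the proof of Theorem \ref{Thm:main}}

It remains to find one positive value of $D$ from which the induction can start.

\begin{lemma}
\label{Lem:positive}
There are a balanced tuple $u$ avoiding $\cP$ and a vector $n\in U(Q_0)^k$ with $D(u,n,0)>0$.
\end{lemma}
\begin{proof}
In this proof, the pairs $(m_i,y_i)$ are independent with laws $\nu_i$.
For $x_1,\ldots,x_k>0$, the variable $\sum x_iy_i$ has an integrable characteristic function,
hence a continuous density. The value of this density at $1$ is
\[
I(x_1,\ldots,x_k)=\int_\R\prod_{i=1}^kF_i(0,x_i\xi)\,e(-\xi)\,d\xi,
\]
which is continuous in the $x_i$.
The density of $\sum y_i$ is positive at some point $1/t\in[0.9k,k]$.
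Then $t<1/2$ and $I(t,\ldots,t)>0$.
By Lemma~\ref{Lem:start}, there is a balanced tuple $u$ avoiding $\cP$ with
$Q_0\mid\sum u_i$ and $I(x_1,\ldots,x_k)>0$, where $x_i=u_i/\sigma(u_i)$.

Let $n$ be uniformly distributed on $U(Q_0)^k$, let $Q$ be a multiple of $Q_0$ and let $\delta>0$.
In $D(u,n,0)$, restrict the sum to $\den(r)\mid Q$ and insert the factor $e^{-\pi\delta^2\xi^2}$.
By Fourier inversion, the mean of the resulting expression over $n$ is
\begin{equation}
\label{EQ:average}
\E\left(Q\,\Prob_n\Bigl(Q\Bigm|\sum_iu_in_im_i\Bigr)\cdot
\frac1\delta\exp\Bigl(-\frac{\pi}{\delta^2}\Bigl(\sum_ix_iy_i-1\Bigr)^2\Bigr)\right),
\end{equation}
where $\Prob_n$ is the probability with respect to $n$ alone.

By (i) of Lemma~\ref{Lem:blocks}, almost surely the $m_i$ are congruent to one another modulo $Q_0$,
and each prime divides at most one of the $u_im_i$.
The quantity $Q\,\Prob_n(\cdots)$ is a product of local factors over the primes $\ell\mid Q$.
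If $\ell\mid Q_0$, then $\sum u_in_im_i$ is uniformly distributed on $Q_0\Z_\ell$, so the factor is at least $1$.
If $\ell\nmid Q_0$, then $\ell$ is odd and two of the summands are independent uniform units of $\Z_\ell$.
Their sum has density at least $1-(\ell-1)^{-2}$ everywhere. Hence
\[
Q\,\Prob_n(\cdots)\ge\prod_{\ell>2}\left(1-\frac1{(\ell-1)^2}\right)>\frac12.
\]
We let $\delta\to0$ in \eqref{EQ:average} and let $Q$ run through the factorials.
By Lemma~\ref{Lem:LW} and dominated convergence, the mean of $D(u,n,0)$ is at least $I(x_1,\ldots,x_k)/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Take $u$ and $n$ from Lemma~\ref{Lem:positive}.
By continuity and Lemma~\ref{Lem:attainable}, we may replace $n$ by a non-empty product
$\eta^{(1)}\cdots\eta^{(L)}$ of attainable vectors and keep $D(u,n,0)>0$.
Apply Lemma~\ref{Lem:induction} to these factors in turn, with $\varepsilon<D(u,n,0)/L$.
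We use $z=0$ in the first $L-1$ steps and $z=S_\infty$ in the last.
This gives a balanced tuple $u^*$ avoiding $\cP$ with
\[
D(u^*,1,S_\infty)>0.
\]

Let $w=\sigma(u_i^*)$ and $N=wS$.
By Lemma~\ref{Lem:count}, for all large $J$ in our sequence, the integers $M_i=u_i^*m_i$ satisfy
\[
M_1+\cdots+M_k=N
\]
with probability $\gg1/N$.
They always form a balanced tuple with $\sigma(M_i)=N$.
So every such solution is an amicable $k$-tuple with squarefree and pairwise coprime members.
By (i) and (iii) of Lemma~\ref{Lem:blocks}, each tuple has probability at most $S^{-k\theta}$.
There are therefore $\gg N^{k\theta-1}$ solutions, with an implied constant independent of $J$.
Running the argument with a slightly larger $\theta$ removes this constant.
\end{proof}

\end{document}
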